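\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\gc}{G^{\mathbb C}}
\newcommand{\tg}{\tilde G}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fr}{\mathfrak r}
\newcommand{\lo}{\mathrm{SO}_{\mathbb R}(1,n)^0}
\newcommand{\loc}{\mathrm{SO}_{\mathbb C}(1,n)}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rema}{Remark}[section]
\newtheorem{exam}{Example}[section]

\begin{document}

\begin{center}
{\Large Extended tubes and the minimum principle\\[1mm]
for non-compact Lie groups}
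\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\textsc{Abstract.}
Let $G$ be a connected real form of a connected complex Lie group $\gc$ and let $X$ be an orbit connected $G$-stable Stein domain in a Stein $\gc$-manifold. We prove that $\gc\cdot X$ is Stein for all such $X$ if and only if the Lie algebra of $G$ has no simple quotient of Hermitian type. These are also exactly the groups for which Kiselman's minimum principle holds. For convex domains and affine actions no condition on $G$ is needed. As an application, the extended future tube conjecture holds for every connected algebraic subgroup of the Lorentz group.
\end{quote}

\bigskip
\noindent
Let $\gc$ be a connected complex Lie group and $G$ a connected real form, i.e., a connected Lie subgroup whose Lie algebra $\fg$ is a real form of that of $\gc$. Let $Z$ be a Stein manifold with a holomorphic, not necessarily effective, $\gc$-action and let $X\subset Z$ be a $G$-stable domain. For $z\in Z$ put
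$$\Sigma(z)=\{g\in\gc;\ g\cdot z\in X\}.$$
The domain $X$ is \emph{orbit connected} if all these sets are connected.

The classical example comes from quantum field theory. Let $x\bullet y=x_0y_0-x_1y_1-\dots-x_ny_n$ with $n\ge2$, let $C=\{y\in\RR^{1+n};\ y\bullet y>0,\ y_0>0\}$, and let $T=\RR^{1+n}+iC$ be the future tube. Then $T^N$ is orbit connected for the diagonal action of $\loc$, with real form $\lo$. The extended future tube conjecture states that $\loc\cdot T^N$ is a domain of holomorphy. It was proved by Zhou for $n=3$ (\cite{Z1}, see also \cite{He2}) and by Heinzner and Sch\"utzdeller for all $n$ (\cite{HS}). It is a special case of the following question, which Zhou poses for reductive $\gc$ in \cite[\S4]{Z2}.

\medskip
\noindent
\underline{Extended tube problem:}
\begin{center}
If $X$ is Stein and orbit connected, is $\gc\cdot X$ Stein?
\end{center}

\noindent
The answer is known to be positive for compact groups (\cite{He1}). More generally it is positive for Loeb's pseudoconvex pairs $(\gc,G)$, a class which contains no non-compact semisimple group (\cite{L}, \cite{Z2}). For other groups there is a criterion in \cite{He2}. It requires a quotient of $Z$ with respect to which $\gc\cdot X$ is saturated, and an invariant plurisubharmonic function with strictness and exhaustion properties. Recently Kukol proved that $\gc\cdot T^N$ is Stein for the connected unipotent subgroups $G$ of $\lo$ (\cite{Ku}).

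In this paper we determine all groups for which the answer is positive. We also treat domains which are not orbit connected. For these, $\gc\cdot X$ has to be replaced by the \emph{universal globalization}
$$X^*=\{(z,\Sigma);\ z\in Z,\ \Sigma\text{ a connected component of }\Sigma(z)\}$$
(see \cite{P}, \cite{HI}, \cite{CIT}). This is a complex manifold, a priori not Hausdorff, with a locally biholomorphic map onto $\gc\cdot X$. The map is bijective exactly when $X$ is orbit connected. Whenever we call such a space Stein, the Hausdorff property is part of the assertion.

A simple real Lie algebra with Cartan decomposition $\mathfrak k\oplus\mathfrak p$ is \emph{Hermitian} if $\mathfrak k$ has a non-zero center. Thus compact simple algebras are not Hermitian, and $\mathfrak{so}(1,n)$ is Hermitian only for $n=2$.

\begin{main}\label{A}
The following conditions on $(\gc,G)$ are equivalent.
\begin{enumerate}
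\item The Lie algebra $\fg$ has no Hermitian simple quotient.
\item For every $G$-stable Stein domain $X$ in a Stein $\gc$-manifold, $X^*$ is Stein.
\item For every orbit connected $G$-stable Stein domain $X$ in a Stein $\gc$-manifold, $\gc\cdot X$ is Stein.
\item Let $\Omega\subset\CC^m\times\gc$ be a locally Stein open set which is stable under left multiplication by $G$ and has connected fibers $\Omega_y$, $y\in\CC^m$. Then its projection to $\CC^m$ is pseudoconvex. For every $G$-invariant plurisubharmonic function $v$ on $\Omega$, the function $y\mapsto\inf_{g\in\Omega_y}v(y,g)$ is plurisubharmonic on this projection.
\end{enumerate}
\end{main}

\noindent
For $G=\RR^k$ statement iv.\ is Kiselman's minimum principle (\cite{Ki}). Theorem \ref{A} applies to all solvable groups and to $\lo$ for $n\ge3$. Hence for $n\ge 3$ the tube $T^N$ in the theorem of \cite{HS} may be replaced by any orbit connected invariant Stein domain in any Stein $\loc$-manifold.

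For the remaining groups a counterexample can only occur if $X$ is compressed by a non-trivial semigroup. More precisely, let
$$W(X)=\{\xi\in\fg;\ \exp(it\xi)\cdot X\subset X\text{ for all }t\ge0\}.$$

\begin{main}\label{B}
Let $G$ be arbitrary and let $X$ be a $G$-stable Stein domain in a Stein $\gc$-manifold $Z$. Then $X^*$ is Stein in each of the following cases.
\begin{enumerate}
\item $W(X)\cap[\fg,\fg]$ is a linear subspace.
\item $Z$ is a vector space, the action is affine and $X$ is convex.
\item $Z$ is a vector space, the action is linear and $X$ lies in a $G$-stable convex domain which contains no complex affine line.
\end{enumerate}
\end{main}

\noindent
Part ii.\ covers the tubes over all open convex cones and all connected groups of affine automorphisms of these tubes. For the future tube we obtain a common generalization of the main theorems of \cite{HS} and \cite{Ku}.

\begin{main}\label{C}
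Let $G$ be a connected Lie subgroup of $\lo$ such that the connected subgroup $\gc\subset\loc$ with Lie algebra $\fg+i\fg$ is Zariski closed. Then $\gc\cdot T^N$ is a domain of holomorphy.
\end{main}

\noindent
This is false for general closed connected subgroups (Example \ref{lox}).

The proofs use no invariant theory. We study the boundary distance of $\{(z,g);\ g\in\Sigma(z)\}$ with respect to left invariant vector fields. If this distance stays bounded below along a single ray $\exp(it\xi)g$, then $\xi\in W(X)$. If there is no such ray, then any two points of a component of $\Sigma(z)$ are joined modulo $G$ by a segment $\exp(it\xi)g$. The distance then yields the exhaustion which had to be assumed or constructed by hand in earlier work. From there on we follow the idea of Loeb, Zhou and Heinzner and minimize along the fibers. The only result of \cite{HS} which we use is the orbit connectedness of $T^N$, and it enters only in Theorem \ref{C}.

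\section{Riemann domains and leaf spaces}\label{leaf}

A Riemann domain over a complex manifold $Y$ is a Hausdorff complex manifold, not necessarily connected, with a locally biholomorphic map to $Y$. Plurisubharmonic functions are allowed to be identically $-\infty$. We use the solution of the Levi problem in the following form.

\begin{theo}\label{levi}\
\begin{enumerate}
\item A Riemann domain $Q$ over $\CC^m$ with boundary distance $d_Q$ is Stein if and only if $-\log d_Q$ is plurisubharmonic. This holds as soon as there is a plurisubharmonic function $\psi\ge-\log d_Q$ on $Q$.
\item A Riemann domain over a Stein manifold $Y$ is Stein if every point of $Y$ has a neighborhood with Stein inverse image.
\end{enumerate}
\end{theo}

\begin{proof}
Part i.\ is Oka's theorem (see \cite[Chapter 2]{JP}). If $\psi$ exists, then by the maximum principle analytic discs whose boundaries stay in a compact set keep a fixed distance from the boundary of $Q$. So $Q$ satisfies the continuity principle. Part ii.\ is proved in \cite{DG}.
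\end{proof}

\begin{lemm}\label{descent}
Let $Q$ be a Stein Riemann domain over a Stein manifold $Y$ and $\Gamma$ a group of automorphisms of $Q$ over $Y$. Then $Q/\Gamma$ is a Stein Riemann domain over $Y$.
\end{lemm}

\begin{proof}
Two sections of $Q$ over a connected open set are either equal or have disjoint images. Applying this to the $\Gamma$-translates of local sections, we see that $Q/\Gamma$ is Hausdorff and that $Q\to Q/\Gamma$ is a covering. Over a coordinate ball of $Y$ the two spaces therefore have the same boundary distance. Now apply Theorem \ref{levi}.
\end{proof}

Let $\tg$ and $H$ be the simply connected Lie groups with Lie algebras $\fg$ and $\fg^\CC$. Like every simply connected complex Lie group, $H$ is Stein (\cite{MM}). For a Stein manifold $Y$, both $H$ and $\tg$ act on $Y\times H$ by left multiplication on the second factor. A \emph{$\fg$-domain over $Y$} is a Stein Riemann domain
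$$\pi=(\alpha,\gamma):P\to Y\times H$$
with a $\tg$-action for which $\pi$ is equivariant. For sets and functions on $P$, invariant means $\tg$-invariant.

The connected components of the fibers of $\alpha$ are called \emph{leaves}. Let $\kappa:P\to Q(P)$ be the quotient map onto the space of leaves. A path in a leaf can be moved to all nearby fibers without changing its $H$-component. Hence $\kappa$ is open and $Q(P)\to Y$ is a local homeomorphism. Its local inverses are the maps $\kappa\circ s$, where $s$ is a local section of $\alpha$.

By Theorem \ref{levi}, in order to prove that $Q(P)$ is Stein it suffices to treat the components of $\alpha^{-1}(B)$ for coordinate balls $B\subset Y$. These may be regarded as $\fg$-domains over $\CC^m$.

\begin{rema}\label{cover}
Let $\Omega\subset Y\times\gc$ be open, locally Stein and $G$-stable. Its inverse image $P$ in $Y\times H$ is a $\fg$-domain. The space $\Omega^*$ of components of the fibers of $\Omega\to Y$ is the quotient of $Q(P)$ by the kernel of $H\to\gc$. By Lemma \ref{descent}, $\Omega^*$ is Stein if $Q(P)$ is.

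If $X$ is Stein, this applies to $\Omega=\{(z,g)\in Z\times\gc;\ g\cdot z\in X\}$, for which $\Omega^*=X^*$. We denote the corresponding $\fg$-domain by $P_X$. It is biholomorphic to $X\times H$, hence connected.
\end{rema}

\begin{rema}\label{stages}
Leaf spaces can be formed in stages. Let $\fr$ be an ideal of $\fg$ and $R\subset H$ the connected subgroup with Lie algebra $\fr^\CC$. Then $R$ is closed and normal, and $R$ and $H/R$ are simply connected. Let $P_\fr$ be the space of components of the fibers of $P\to Y\times H/R$. If $H\to H/R$ has a holomorphic section over a ball $B$, then the part of $P$ over $Y\times B$ is an $\fr$-domain over $Y\times B$, and the corresponding part of $P_\fr$ is its leaf space.

Assume that $P_\fr$ is Stein. Then it is a $\fg/\fr$-domain over $Y$. Since $P\to P_\fr$ is a surjective submersion with connected fibers, we have $Q(P_\fr)=Q(P)$.
\end{rema}

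\section{The invariant boundary distance}\label{distance}

Let $P$ be a $\fg$-domain. For $p\in P$ let $U_p$ be the set of those $\xi\in\fg$ for which the path $t\mapsto\exp(it\xi)\cdot\pi(p)$, $0\le t\le1$, lifts to a path starting at $p$. Denote the end point of the lift by $E_p(\xi)$. The set $U_p$ is star-shaped, the set of all pairs $(p,\xi)$ with $\xi\in U_p$ is open, and $E$ is smooth on it. Moreover $g\cdot E_p(\xi)=E_{g\cdot p}(\Ad(g)\xi)$ for $g\in\tg$. We call $t\mapsto E_p(t\xi)$, $0\le t\le 1$, a \emph{segment}.

\begin{lemm}\label{convex}
A continuous invariant plurisubharmonic function on an invariant open set is convex along every segment in this set.
\end{lemm}

\begin{proof}
The map $s+it\mapsto\exp(s\xi)\cdot E_p(t\xi)$ is holomorphic, and a subharmonic function which does not depend on $s$ is convex in $t$.
\end{proof}

For the rest of this section let $Y=\CC^m$. Then $\CC^m\times H$ is a complex Lie group with Lie algebra $\mathfrak l=\CC^m\oplus\fg^\CC$. Fix a Hermitian norm on $\mathfrak l$ which is the standard one on $\CC^m$ and for which $\exp$ is an open embedding on the ball of radius $2$. For $\eta\in\mathfrak l$ let $p\cdot\exp\eta$ denote the end point of the lift at $p$ of $t\mapsto\pi(p)\exp(t\eta)$, $0\le t\le1$, if this lift exists. These local right translations are holomorphic and commute with $\tg$. We have
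\begin{equation}\label{leftright}
E_p(t\xi)=p\cdot\exp(it\eta)\qquad\text{for}\quad\eta=\Ad(\gamma(p))^{-1}\xi .
\end{equation}

Let $r(p,\eta)\in(0,\infty]$ be the radius of the largest disc around $0\in\CC$ on which $\zeta\mapsto p\cdot\exp(\zeta\eta)$ is defined, and put
$$\delta(p)=\min\Big\{1,\ \inf_{|\eta|=1}r(p,\eta)\Big\},\qquad u=-\log\delta .$$
Thus $\delta(p)$ is the largest $a\le1$ such that $\pi$ has a section through $p$ over $\pi(p)\exp\{|\eta|<a\}$. Boundary distances along vector fields go back to Hirschowitz (\cite{Hi}). We include the proof of what we need.

\begin{lemm}\label{psh}
The functions $-\log r(\cdot,\eta)$ and $u$ are invariant and plurisubharmonic, and $u$ is continuous.
\end{lemm}

\begin{proof}
Invariance is clear. Let $\Phi:P\to\CC^k$ be a closed embedding and expand $\Phi(p\cdot\exp\zeta\eta)=\sum a_j(p)\zeta^j$. The coefficients $a_j$ are holomorphic on $P$. By the identity theorem, on its whole disc of convergence the series has values in $\Phi(P)$ and defines a lift of $\zeta\mapsto\pi(p)\exp\zeta\eta$. Hence
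$$-\log r(\cdot,\eta)=\limsup_{j\to\infty}\,j^{-1}\log|a_j| .$$
The functions on the right are locally uniformly bounded above by the Cauchy estimates. So Fatou's lemma gives the sub-mean value inequality. Since the domain of a flow is open, $r$ is lower semicontinuous. Thus $-\log r(\cdot,\eta)$ is plurisubharmonic.

Let $p_k\to p$ and $0<a'<a\le1$. For large $k$, a section of radius $a$ through one of the points $p$, $p_k$ restricts to a section of radius $a'$ through the other one. Hence $u$ is continuous. As a continuous supremum of plurisubharmonic functions it is plurisubharmonic.
\end{proof}

\begin{lemm}\label{lift}
Let $\omega_k:[0,1]\to P$ be paths on which $u$ is uniformly bounded. Assume that $\omega_k(0)\to p$ and that $\pi\circ\omega_k$ converges uniformly to a path $\omega'$. Then $\omega'$ lifts to a path $\omega$ starting at $p$, and $\omega_k\to\omega$.
\end{lemm}

\begin{proof}
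For large $k$ write $\omega'(t)=\pi(\omega_k(t))\exp\eta_k(t)$, where $\eta_k$ is continuous and tends uniformly to $0$. Since $\delta\circ\omega_k$ is bounded below, for large $k$ the path $\omega_k(t)\cdot\exp\eta_k(t)$ is defined, lifts $\omega'$ and starts at $p$. By uniqueness of lifts it is a path $\omega$ independent of $k$, and $\omega_k(t)=\omega(t)\cdot\exp(-\eta_k(t))$.
\end{proof}

\begin{rema}\label{smooth}
Let $\theta$ be a smooth radial probability density with compact support in the unit ball of $\mathfrak l$. For a locally bounded invariant plurisubharmonic function $f$ on $P$ put
$$f_\epsilon(p)=\int_{\mathfrak l}f(p\cdot\exp\epsilon\eta)\,\theta(\eta)\,d\eta .$$
Then $f_\epsilon$ is smooth, invariant and plurisubharmonic on $\{\delta>\epsilon\}$. It decreases to $f$ as $\epsilon\downarrow0$, because $\eta\mapsto f(p\cdot\exp\eta)$ is plurisubharmonic.
\end{rema}

\section{The compression cone}\label{cone}

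Let $P$ be a connected $\fg$-domain over a Stein manifold $Y$. Its \emph{compression cone} is
$$W(P)=\{\xi\in\fg;\ \RR^{\ge0}\xi\subset U_p\text{ for all }p\in P\}.$$
Note that $W(P_X)=W(X)$. Invariant cones are a familiar tool in the study of invariant Stein domains (see e.g.\ \cite{Ne}). The properties we need are collected in

\begin{theo}\label{W}\
\begin{enumerate}
\item $W(P)$ is a closed convex $\Ad(\tg)$-stable cone.
\item If $\fg$ is semisimple without Hermitian simple ideals, then $W(P)$ is a linear subspace.
\item If $\fr$ is an ideal of $\fg$ contained in $W(P)$, then $P_\fr$ is Stein and $W(P)$ is the inverse image of $W(P_\fr)$ under $\fg\to\fg/\fr$.
\end{enumerate}
\end{theo}

\noindent
We first show that $W(P)$ can be read off from any open subset of $P$.

\begin{lemm}\label{propagation}
If $\RR^{\ge0}\xi\subset U_p$ for all $p$ in a non-empty open subset of $P$, then $\xi\in W(P)$. In particular $W(P')=W(P)$ for every component $P'$ of $\alpha^{-1}(B)$, where $B\subset Y$ is a coordinate ball.
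\end{lemm}

\begin{proof}
Let $P_0$ be the interior of $\{p;\ \RR^{\ge0}\xi\subset U_p\}$. Let $V\subset P$ be a coordinate ball which meets $P_0$ and lies over a coordinate ball of $Y$. Since $P$ is connected, it is enough to show $V\subset P_0$. For this we may assume $Y=\CC^m$.

Let $p\in V$ and $t_0>0$, and let $\Delta$ be the unit disc. Choose an analytic disc $\varphi:\bar\Delta\to V$ with $\varphi(0)=p$ and $\varphi(1)\in P_0$. Take a smooth function $h\ge0$ on $\partial\Delta$ with mean value $t_0$ and support in $\varphi^{-1}(P_0)$. Its harmonic extension is $h=\im f$, where $f$ is holomorphic on $\Delta$ and continuous on $\bar\Delta$. Put
$$I=\{s\in[0,1];\ s\,h(\lambda)\xi\in U_{\varphi(\lambda)}\text{ for all }\lambda\in\bar\Delta\}.$$
This is an interval containing $0$. For $s\in I$ the map
$$\varphi_s(\lambda)=\exp\big(s\re f(\lambda)\,\xi\big)\cdot E_{\varphi(\lambda)}\big(s\,h(\lambda)\xi\big)$$
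is a continuous lift of $\exp(sf(\lambda)\xi)\cdot\pi(\varphi(\lambda))$, hence an analytic disc. By the choice of $h$, the same formula defines a continuous map on the whole compact set $[0,1]\times\partial\Delta$. The maximum principle and the invariance of $u$ now give a constant $c$ with
$$u\big(E_{\varphi(\lambda)}(s\,h(\lambda)\xi)\big)\le c\qquad\text{for all }s\in I,\ \lambda\in\bar\Delta .$$
The vectors $h(\lambda)\Ad(\gamma(\varphi(\lambda)))^{-1}\xi$ are bounded on $\bar\Delta$. By (\ref{leftright}) there is therefore an $\epsilon>0$ such that $s\in I$ implies $\min\{s+\epsilon,1\}\in I$. Thus $1\in I$, and $\lambda=0$ gives $t_0\xi\in U_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{W}]
i.\ By Lemma \ref{propagation} we may assume $Y=\CC^m$. Clearly $W=W(P)$ is an $\Ad(\tg)$-stable cone. For $\xi\in W$ the map $p\mapsto E_p(\xi)$ is defined on all of $P$ and covers a left translation. It takes sections of $\pi$ to sections of the same radius, so
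$$u(E_p(\xi))\le u(p)\qquad\text{for }\xi\in W,\ p\in P .$$
Together with Lemma \ref{lift} this shows that $W$ is closed. For $\xi,\xi'\in W$ let $\omega_k$ be the path which starts at $p$ and consists of $2k$ segments, alternately in the directions $\xi/k$ and $\xi'/k$. Then $u\circ\omega_k\le u(p)$. By the Trotter product formula, $\pi\circ\omega_k$ converges uniformly to $t\mapsto\exp(it(\xi+\xi'))\cdot\pi(p)$. Lemma \ref{lift} gives $\xi+\xi'\in U_p$. The same holds for all positive multiples, so $\xi+\xi'\in W$.

ii.\ This is a well known property of invariant cones (\cite{V}), and we recall the argument. After dividing by the ideal $W\cap-W$ we may assume that $W$ contains no line. Suppose $W\ne\{0\}$ and let $\fg=\mathfrak k\oplus\mathfrak p$ be a Cartan decomposition. The average of a non-zero element of $W$ over the compact group $\exp(\ad\mathfrak k)$ is a non-zero element which commutes with $\mathfrak k$. Its $\mathfrak p$-component $\xi$ also commutes with $\mathfrak k$. By invariance of the Killing form, $[\xi,\mathfrak p]\subset\mathfrak k$ is orthogonal to $\mathfrak k$ and hence zero. So $\xi$ is central, i.e., $\xi=0$. Thus $\mathfrak k$ has a non-zero center, contrary to the assumption.

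iii.\ The vector fields on $P$ which correspond to elements of $\fr$ and of $i\fr$ are complete, and they span the Lie algebra of fields given by $\fr^\CC$. By Palais' theorem (\cite[Chapter IV]{P}) they integrate to an action of the simply connected group $R$, and $\pi$ is $R$-equivariant. Let $s:B\to H$ be a holomorphic section over a ball $B\subset H/R$. The part of $P$ over $Y\times B$ is the product of $R$ with the Stein manifold $\pi^{-1}(Y\times s(B))$. Hence $P_\fr=P/R$, and this space is Stein by Theorem \ref{levi}. Moreover $P\to P_\fr$ is the pull back of the bundle $H\to H/R$. So a path in $Y\times H$ lifts at $p\in P$ if and only if its image in $Y\times H/R$ lifts at the image of $p$. This gives the last assertion.
\end{proof}

\section{Orbit convexity of the leaves}\label{oconvex}

In this section $P$ is a connected $\fg$-domain over $\CC^m$ such that
\begin{equation}\label{hyp}
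W(P)\cap[\fg,\fg]=\{0\}.
\end{equation}

\begin{theo}\label{segments}
For every $p\in P$ the leaf through $p$ is equal to $\tg\cdot E_p(U_p)$.
\end{theo}

\noindent
For non-compact groups the polar map $(g,\xi)\mapsto g\exp(i\xi)$ is in general neither surjective nor a local diffeomorphism. The next two lemmas show that these defects do not occur inside $P$.

Let $\chi:H\to(\fg/[\fg,\fg])\otimes\CC$ be the homomorphism whose differential is the projection. Choose a Euclidean norm on $\fg/[\fg,\fg]$ and put
$$\rho=u+|\im\chi\circ\gamma|^2 .$$
This function is continuous, invariant and plurisubharmonic, and $\rho\ge u\ge0$.

\begin{lemm}\label{compact}
Let $K\subset P$ be compact and $c\ge\max_K\rho$. Then
$$U(K,c)=\{(p,\xi)\in K\times\fg;\ \xi\in U_p,\ \rho(E_p(\xi))\le c\}$$
is compact.
\end{lemm}

\begin{proof}
By Lemma \ref{convex}, together with $(p,\xi)$ this set contains $(p,t\xi)$ for $0\le t\le1$. By Lemma \ref{lift} it is therefore closed in $K\times\fg$. Suppose that it contains a sequence $(p_k,\xi_k)$ with $|\xi_k|\to\infty$. We may assume $p_k\to p$ and $\xi_k/|\xi_k|\to\xi\ne0$. Then it contains $(p,t\xi)$ for all $t\ge0$.

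Along this ray $\im\chi\circ\gamma$ is bounded, and it is an affine function of $t$ whose slope is the class of $\xi$. Hence $\xi\in[\fg,\fg]$. We also have $\delta\ge e^{-c}$ along the ray. So for $|\eta|<e^{-c}$ the curve $t\mapsto E_p(t\xi)\cdot\exp\eta$ is defined for all $t\ge0$, which means $\RR^{\ge0}\xi\subset U_{p\cdot\exp\eta}$. Lemma \ref{propagation} gives $\xi\in W(P)$, in contradiction to (\ref{hyp}).
\end{proof}

\begin{lemm}\label{conjugate}
If $\xi\in U_p$, then the endomorphism $\sin(\ad\xi)/\ad\xi$ of $\fg$ is invertible.
\end{lemm}

\begin{proof}
Otherwise $\ad\xi$ has an eigenvalue $a\ne0$ with $\sin a=0$. Then $a$ is real, so there is a $\nu\in\fg\setminus\{0\}$ with $[\xi,\nu]=a\nu$. The number $b=1-e^{ia}$ is real as well. For $s\in\RR$ put $\xi_s=\Ad(\exp s\nu)\xi=\xi-sa\nu$. In $H$ we have
$$\exp(i\xi_s)=\exp(s\nu)\exp(i\xi)\exp(-s\nu)=\exp(sb\nu)\exp(i\xi).$$
Let $J$ be the component of $0$ in the open set $\{s;\ \xi_s\in U_p\}$. By uniqueness of lifts, $E_p(\xi_s)=\exp(sb\nu)\cdot E_p(\xi)$ for $s\in J$. Hence all $(p,\xi_s)$, $s\in J$, lie in $U(\{p\},c)$, where $c=\max\{\rho(p),\rho(E_p(\xi))\}$. Since this set is closed, $J=\RR$. This contradicts its compactness.
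\end{proof}

\begin{proof}[Proof of Theorem \ref{segments}]
Let $L$ be the leaf through $p$ and $L'=\tg\cdot E_p(U_p)\subset L$. In the right trivialization of the tangent bundle of $H$, the differential of $(g,\xi)\mapsto g\exp(i\xi)\gamma(p)$ at $(e,\xi)$ is
$$\fg\oplus\fg\to\fg^\CC,\qquad(\xi_1,\xi_2)\mapsto\xi_1+\frac{\cos(\ad\xi)-1}{\ad\xi}\,\xi_2+i\,\frac{\sin(\ad\xi)}{\ad\xi}\,\xi_2 .$$
It is bijective for $\xi\in U_p$ by Lemma \ref{conjugate}. Thus $L'$ is open in $L$.

Assume that $p_k=g_k\cdot E_p(\xi_k)$ converges to $p'\in L$. Then $\rho(E_p(\xi_k))$ is bounded, and by Lemma \ref{compact} we may assume $\xi_k\to\xi\in U_p$. Write $p'=p_k\cdot\exp\eta_k$ with $\eta_k\to0$. Then the points
$$g_k^{-1}\cdot p'=E_p(\xi_k)\cdot\exp\eta_k$$
of $L$ converge to $E_p(\xi)\in L'$. Since $L'$ is open and invariant, $p'\in L'$. So $L'$ is also closed, and $L'=L$.
\end{proof}

\section{The reduction along the leaves}\label{reduction}

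The results of the previous sections lead to the following criterion. By Remark \ref{cover} it contains part i.\ of Theorem \ref{B}.

\begin{theo}\label{criterion}
Let $P$ be a connected $\fg$-domain over a Stein manifold. If $W(P)\cap[\fg,\fg]$ is a linear subspace, then $Q(P)$ is Stein.
\end{theo}

\noindent
Until the proof of this theorem we keep the assumptions and the notation of section \ref{oconvex}.

\begin{lemm}\label{hausdorff}
The space $Q(P)$ is Hausdorff.
\end{lemm}

\begin{proof}
Assume that $\kappa(p_1)$ and $\kappa(p_2)$ have no disjoint neighborhoods. Then $\alpha(p_1)=\alpha(p_2)$, and there is a sequence $y_k\to0$ in $\CC^m\subset\mathfrak l$ such that $p_1\cdot\exp y_k$ and $p_2\cdot\exp y_k$ lie in the same leaf. By Theorem \ref{segments} they are joined by a segment followed by a path in a $\tg$-orbit. By Lemma \ref{convex} we have $u\le c$ on this path, where $c$ does not depend on $k$. If $|y_k|<e^{-c}$, the right translate of the path by $\exp(-y_k)$ is defined and joins $p_1$ to $p_2$ in a fiber of $\alpha$. Hence $\kappa(p_1)=\kappa(p_2)$.
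\end{proof}

\begin{lemm}\label{strict}
For every compact $K\subset P$ there is a positive smooth invariant plurisubharmonic function $\sigma$ on an invariant neighborhood of $K$ such that
$$\frac{d^2}{dt^2}\Big|_{t=0}\sigma(E_p(t\xi))>0\qquad\text{for all }p\in\tg\cdot K,\ \xi\in\fg\setminus\{0\}.$$
\end{lemm}

\begin{proof}
Let $c>\max_K\rho$. The set $P'=\{\rho<c\}$ is again a $\fg$-domain. Denote its radius function by $r'$. Fix $p\in K$ and $\xi\ne0$, and let $\eta$ be as in (\ref{leftright}). By Lemma \ref{compact}, the maximal interval $(a,b)$ around $0$ on which $E_p(t\xi)$ is defined and lies in $P'$ is bounded. Since $P'$ is invariant,
$$r'(E_p(t\xi),\eta)=\min\{t-a,\ b-t\}\qquad\text{for }a<t<b .$$
So the invariant plurisubharmonic function $f=1/r'(\cdot,\eta)$ on $P'$ is not constant on any piece of this curve. Its regularizations $f_\epsilon$ converge pointwise to $f$ (Remark \ref{smooth}). Hence there are arbitrarily small $\epsilon$ and $t_0$ such that $t\mapsto f_\epsilon(E_p(t\xi))$ has a non-zero derivative at $t_0$. If they are small enough, $p'\mapsto f_\epsilon(p'\cdot\exp it_0\eta)$ is a smooth invariant plurisubharmonic function on an invariant neighborhood of $K$. Its derivative along $E_p(t\xi)$ at $t=0$ is not zero.

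The last condition is open in $(p,\xi)$. By compactness of $K\times\{|\xi|=1\}$ we find finitely many such functions $f_1,\dots,f_k$ with the property that for each $p\in K$ and $\xi\ne0$ one of them has a non-zero derivative. All of them are convex along segments. Thus $\sigma=\sum e^{f_j}$ satisfies the inequality on $K$, and by invariance on $\tg\cdot K$.
\end{proof}

The last step in the next proof is the Levi form computation which underlies the minimum principle of \cite{L} and its interpretation as a K\"ahlerian reduction in \cite[\S2]{He2}.

\begin{prop}\label{minimum}
The function $\psi:Q(P)\to\RR$, $\psi(q)=\inf_{\kappa^{-1}(q)}\rho$, is plurisubharmonic.
\end{prop}

\begin{proof}
Let $s$ be a holomorphic section of $\alpha$ near the closure of a ball $B\subset\CC^m$ and let $L_y$ be the leaf through $s(y)$. We have to show that $y\mapsto\inf_{L_y}\rho$ is plurisubharmonic on $B$. Choose $c>\max_{\bar B}\rho\circ s$ and put
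$$M=\bigcup_{y\in\bar B}L_y\cap\{\rho\le c\},\qquad M^0=\bigcup_{y\in B}L_y\cap\{\rho<c\}.$$
The set $M^0$ is open. By Theorem \ref{segments} and Lemma \ref{compact} we have $M=\tg\cdot K$ for a compact set $K$. Let $\sigma$ be as in Lemma \ref{strict}. For small $\epsilon>0$ the function $v=\rho_\epsilon+\epsilon\sigma$ is smooth, invariant and plurisubharmonic near $M$, and it satisfies $v\ge\rho$ and $v\circ s<c$ on $\bar B$. The functions
$$\psi_\epsilon(y)=\min_{M\cap L_y}v,\qquad y\in B,$$
decrease to $\inf_{L_y}\rho$ as $\epsilon\downarrow0$. So it suffices to prove that $\psi_\epsilon$ is plurisubharmonic.

The minimum is attained, and only at points of $M^0$, because $\rho\le v<c$ there. Conversely, let $p\in M^0\cap L_y$ be a critical point of $v|L_y$. By Theorem \ref{segments}, every point of $M\cap L_y$ is modulo $\tg$ the end point of a segment starting at $p$. This segment stays in $M$ by the convexity of $\rho$, and $v$ is convex along it. Hence $v(p)=\psi_\epsilon(y)$. Therefore the function $v-\psi_\epsilon\circ\alpha$ is non-negative on $M^0$, and its zero set is the set $\mathcal M$ of leafwise critical points of $v$. Moreover $\alpha(\mathcal M)=B$.

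Let $p\in\mathcal M$. Near $p$ use the coordinates $(y,g,\xi)\mapsto(y,g\exp(i\xi)\gamma(p))$. The function $v$ does not depend on $g$, and its Hessian with respect to $\xi$ at $p$ is positive definite by Lemmas \ref{convex} and \ref{strict}. By the implicit function theorem, $\mathcal M$ is given near $p$ by an equation $\xi=\xi(y)$ with a smooth map $\xi(y)$. Consequently $\psi_\epsilon$ is smooth, $\mathcal M$ is a submanifold of real codimension $d=\dim\fg$, and
$$T_p\mathcal M\cap\ker d\alpha=T_p(\tg\cdot p).$$
The last space is totally real. The maximal complex subspace $T^c$ of $T_p\mathcal M$ has complex dimension at least $(m+d)-d=m$ and meets $\ker d\alpha$ only in $0$. So $d\alpha$ maps $T^c$ isomorphically onto $\CC^m$.

The function $v-\psi_\epsilon\circ\alpha$ vanishes on $\mathcal M$ together with its differential. Hence its real Hessian vanishes on $T_p\mathcal M$, and its Levi form vanishes on $T^c$. Thus the Levi form of $\psi_\epsilon$ at $\alpha(p)$ is identified with the restriction of the Levi form of $v$ to $T^c$, which is positive semidefinite.
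\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
The subspace $\fr=W(P)\cap[\fg,\fg]$ is $\Ad(\tg)$-stable, hence an ideal. By Theorem \ref{W} iii.\ and Remark \ref{stages} we may replace $P$ by $P_\fr$ and $\fg$ by $\fg/\fr$. Then (\ref{hyp}) holds. By Lemma \ref{propagation} it still holds for the components of $\alpha^{-1}(B)$, where $B$ is a coordinate ball. So we may also assume that the base is $\CC^m$.

By Lemma \ref{hausdorff}, $Q=Q(P)$ is a Riemann domain over $\CC^m$. The sections $y\mapsto\kappa(p\cdot\exp y)$ show that $d_Q(\kappa(p))\ge\delta(p)\ge e^{-\rho(p)}$ for all $p\in P$. Hence $\psi\ge-\log d_Q$. By Proposition \ref{minimum} and Theorem \ref{levi}, $Q$ is Stein.
\end{proof}

\section{The groups which satisfy the minimum principle}\label{groups}

Theorem \ref{A} will follow from the next two propositions.

\begin{prop}\label{positive}
If $\fg$ has no Hermitian simple quotient, then $Q(P)$ is Stein for every $\fg$-domain $P$ over a Stein manifold $Y$.
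\end{prop}

\begin{proof}
We use induction on $\dim\fg$ and may assume that $P$ is connected. If $\fg$ is semisimple or zero, the assertion follows from Theorem \ref{W} ii.\ and Theorem \ref{criterion}. Otherwise $\fg$ has a non-zero abelian ideal $\fr$. Since $[\fr,\fr]=0$, Theorem \ref{criterion} applies to every connected $\fr$-domain. By Remark \ref{stages} the space $P_\fr$ is therefore Hausdorff and locally Stein over the Stein manifold $Y\times H/R$. So it is Stein, and $Q(P)=Q(P_\fr)$ is Stein by the induction hypothesis for $\fg/\fr$.
\end{proof}

The obstruction in the Hermitian case is already visible for $\mathrm{SU}(1,1)$. The Stein domain $\{|z_2|<|z_1|\}\subset\CC^2$ is stable under this group, and its $\mathrm{SL}_2(\CC)$-saturation is $\CC^2\setminus\{0\}$. The general construction is modeled on this example.

\begin{prop}\label{negative}
Let $\mathfrak s$ be a Hermitian simple quotient of $\fg$ and $S$ the adjoint group of $\mathfrak s^\CC$. Let $\gc$ act on $Z=\CC^2\times S$ by left multiplication via the natural surjection $\gc\to S$. Then there is an orbit connected $G$-stable Stein domain $X\subset Z$ with $\gc\cdot X=(\CC^2\setminus\{0\})\times S$.
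\end{prop}

\begin{proof}
We use the embeddings of Borel and Harish-Chandra (see \cite[Chapter VIII]{Hel}). They realize the Hermitian symmetric space of $\mathfrak s$ as an open $G$-orbit $D$ in a flag manifold $F$ of $S$. The domain $D$ is Stein and lies in an open Bruhat cell $F_0\cong\CC^k$. There is an equivariant embedding $F\subset\mathbb P(V)$, with $V$ an irreducible $S$-module, such that $F_0=F\cap\{\ell\ne0\}$ for a linear form $\ell$.

Choose a non-constant holomorphic map $f:\mathbb P^1\to F$. It is induced by a homogeneous polynomial map $\hat f:\CC^2\to V$ of positive degree which vanishes only at $0$. Put
$$X=\{(y,s)\in Z;\ y\ne0,\ s\cdot f([y])\in D\}.$$
This $G$-stable set lies in the Stein manifold $Z'=\{(y,s)\in Z;\ \ell(s\cdot\hat f(y))\ne0\}$. It is the inverse image of $D$ under the holomorphic map $Z'\to F_0$, $(y,s)\mapsto s\cdot f([y])$. Hence $X$ is Stein.

Since $F$ is simply connected, the orbit maps $\gc\to F$ and $S\to F$ are bundles with connected fibers. The inverse image of $D$ under any of them is therefore connected and non-empty. This shows that $X$ is connected and orbit connected, and that $\gc\cdot X=(\CC^2\setminus\{0\})\times S$.
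\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Proposition \ref{positive} and Remark \ref{cover}, i.\ implies ii. Clearly ii.\ implies iii., and iii.\ implies i.\ by Proposition \ref{negative}. The inverse image in $\CC^2\times\gc$ of the domain in Proposition \ref{negative} is locally Stein and $G$-stable, has connected fibers and projects onto $\CC^2\setminus\{0\}$. So iv.\ implies i.\ as well.

Finally assume i., and let $\Omega$ and $v$ be as in iv. The projection of $\Omega$ is $\Omega^*$, which is Stein by Proposition \ref{positive} and Remark \ref{cover}. For the same reason $\Omega_1^*$ is a Stein Riemann domain over $\CC^{m+1}$, where
$$\Omega_1=\{(y,\lambda,g)\in\CC^m\times\CC\times\gc;\ (y,g)\in\Omega,\ \log|\lambda|+v(y,g)<0\}.$$
For $y\in\Omega^*$ exactly one point of $\Omega_1^*$ lies over $(y,0)$. Every point over $(y,\lambda)$ is joined to it by a lift of $t\mapsto(y,t\lambda)$, $0\le t\le1$. Since $\Omega_1^*$ is Hausdorff, lifts are unique, so $\Omega_1^*\to\CC^{m+1}$ is injective. Thus the Hartogs domain
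$$\Big\{(y,\lambda)\in\Omega^*\times\CC;\ \log|\lambda|+\inf_{g\in\Omega_y}v(y,g)<0\Big\}$$
is Stein. This means that the infimum is plurisubharmonic.
\end{proof}

\begin{rema}
The ambient manifold has to be assumed Stein, even for $G=\RR$. Let $Z$ be the quotient of $(\CC^*)^2\times\CC$ by the group generated by $(x_1,x_2,\zeta)\mapsto(x_1^2x_2,x_1x_2,\zeta+1)$, and let $\CC$ act by translation in $\zeta$. The domains $X_a=\{|\im\zeta|<a\}$ are orbit connected and $\CC\cdot X_a=Z$. By a theorem of Zaffran (\cite{Za}), $X_a$ is Stein for small $a$ but not for large $a$. The latter implies that $Z$ is not Stein.
\end{rema}

\section{Convex domains and the future tube}\label{tubes}

Let $\gc$ act by affine maps on a complex vector space $Z$ and let $D\subset Z$ be a $G$-stable convex domain. Let $Z_0$ be the largest complex subspace with $D+Z_0=D$. It is the common kernel of the linear parts $\ell'$ of all complex affine functions $\ell$ with $\re\ell>0$ on $D$. It is stable under the linear parts of the elements of $G$, hence of $\gc$. So $\gc$ acts by affine maps on $Z/Z_0$.

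\begin{lemm}\label{translation}
Let $X\subset D$ be a $G$-stable domain. Then every $\xi\in W(X)\cap[\fg,\fg]$ induces a constant vector field on $Z/Z_0$.
\end{lemm}

\begin{proof}
We may assume $Z_0=0$. Let $x\mapsto Ax+b$ be the vector field induced by $\xi$. Since $\xi\in[\fg,\fg]$, the trace of $A$ is zero. For $x\in X$ and $\ell$ as above, the function $\zeta\mapsto\ell(\exp(\zeta\xi)\cdot x)$ has positive real part on $\{\im\zeta\ge0\}$. By the Schwarz lemma it grows at most linearly on each ray $\zeta=te^{i\vartheta}$, $0<\vartheta<\pi$. The forms $\ell'$ span the dual space of $Z$, so the same holds for $\exp(\zeta\xi)\cdot x$. Since $X$ is open, it also holds for $\exp(\zeta A)$.

Hence all eigenvalues $\mu$ of $A$ satisfy $\re(e^{i\vartheta}\mu)\le0$ for $0<\vartheta<\pi$. Their sum is zero, so equality holds throughout and $A$ is nilpotent. Now $\exp(\zeta\xi)\cdot x$ is a polynomial in $\zeta$, and by the growth estimate it equals $x+\zeta(Ax+b)$. Letting $\zeta$ run through $\RR$ we get $\re\ell'(Ax+b)=0$ for all $x\in X$ and all $\ell$. Thus $A=0$.
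\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Part i.\ was proved in section \ref{reduction}. In case iii.\ we have $Z_0=0$ and the action is linear. By Lemma \ref{translation}, $W(X)\cap[\fg,\fg]$ is then the subspace of those elements of $[\fg,\fg]$ which act trivially, and i.\ applies.

In case ii.\ take $D=X$. We show by induction on $\dim Z/Z_0$ that $Q(P_X)$ is Stein. Let $\fr$ be the ideal of those elements of $\fg$ which induce constant vector fields on $Z/Z_0$. The corresponding group $R\subset H$ acts on $Z/Z_0$ by translations, via a homomorphism $\tau$ onto a complex subspace $Z_1/Z_0$.

If $Z_1=Z_0$, then $\fr\subset W(X)$. By Lemma \ref{translation} we get $W(X)\cap[\fg,\fg]=\fr\cap[\fg,\fg]$, and Theorem \ref{criterion} applies. Otherwise the induction hypothesis holds for the $G$-stable convex domain $X_1=R\cdot X=X+Z_1$. The fibers of $\tau$ are connected, because $Z_1/Z_0$ is simply connected. Since $X$ is convex, every $R$-orbit in $P_{X_1}$ therefore meets $P_X$ in a non-empty connected set. Hence $(P_X)_\fr=(P_{X_1})_\fr$. This space is Stein by Theorem \ref{W} iii., and Remark \ref{stages} gives $Q(P_X)=Q(P_{X_1})$.
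\end{proof}

We now turn to $X=T^N$, which is convex and contains no complex line.

\begin{lemm}\label{polar}
Let $z\in T^N$ and $g\in\loc$ with $g\cdot z\in T^N$. Then $g=h\exp(i\xi)$, where $h\in\lo$, $\xi\in\mathfrak{so}(1,n)$ and $\exp(it\xi)\cdot z\in T^N$ for $0\le t\le1$.
\end{lemm}

\begin{proof}
For the full Lorentz group, Lemma \ref{translation} shows that $P_{T^N}$ satisfies (\ref{hyp}). By \cite[Theorem 3.1]{HS} the set $\{g\in\loc;\ g\cdot z\in T^N\}$ is connected. It is therefore the image of the leaf through $(z,e)$, and Theorem \ref{segments} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Theorem \ref{B}, the globalization $X^*$ of $X=T^N$ with respect to $\gc$ is Stein. The group $G'=\gc\cap\lo$ stabilizes $X$ and acts on $X^*$ by $(z,\Sigma)\mapsto(z,h\Sigma)$. We claim that for $z\in X$ it permutes the components of $\Sigma(z)\subset\gc$ transitively. Then $\gc\cdot X=X^*/G'$, which is Stein by Lemma \ref{descent}.

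The group $\gc$ is stable under complex conjugation. For each root of unity $\lambda\ne1$, the set of $g\in\gc$ with $\det(\bar g^{-1}g-\lambda)=0$ is real analytic and does not contain the identity. So it is nowhere dense. By Baire's theorem a given component of $\Sigma(z)$ contains an element $g$ which lies in none of these sets. Write $g=h\exp(i\xi)$ as in Lemma \ref{polar}. It suffices to prove $\xi\in\fg$, since then $h\in G'$ and $\exp(i\xi)$ lies in the component of the identity of $\Sigma(z)$.

Let $\xi=\xi_1+\xi_2+\xi_3$ be the real Jordan decomposition in $\mathfrak{so}(1,n)$. The three summands commute, $\xi_1$ is semisimple with real eigenvalues, $\xi_2$ is semisimple with imaginary eigenvalues and $\xi_3$ is nilpotent. The algebraic group $\gc$ contains $\bar g^{-1}g=\exp(2i\xi)$. Hence it contains $\exp(\CC\xi_3)$ and the semisimple part $x=\exp(2i\xi_1)\exp(2i\xi_2)$. Every monomial relation between the eigenvalues of $x$ also holds between the real powers of their absolute values. So the Zariski closure of the group generated by $x$ contains $\exp(i\RR\xi_2)$. It follows that $\xi_2,\xi_3\in\fg$ and $\exp(2i\xi_1)\in\gc$.

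Assume $\xi_1\ne0$. Then $\xi_1$ generates a boost. Its non-zero eigenvalues are $\pm a$ with $a>0$, they are simple, and $a$ has an eigenvector $\nu\in\partial C$. Since $a$ is simple, $\xi\nu=a\nu$. If $z_1\in T$ is the first component of $z$, then
$$\nu\bullet(\exp(it\xi)\cdot z_1)=e^{-ita}\,(\nu\bullet z_1)$$
has positive imaginary part for $0\le t\le1$. This forces $a<\pi$. So the eigenvalue $e^{2ia}$ of $\bar g^{-1}g$ is different from $1$, and by the choice of $g$ it is not a root of unity. The powers of $\exp(2i\xi_1)$ are therefore dense in $\exp(i\RR\xi_1)$, and $\xi_1\in\fg$.
\end{proof}

\begin{exam}\label{lox}
Theorem \ref{C} does not extend to all closed connected subgroups. Let $n=3$ and use on $\CC^4$ the coordinates $a=z_0+z_3$, $b=z_0-z_3$, $w_1=z_1+iz_2$, $w_2=z_1-iz_2$. Then
$$T=\{\im a>0,\ \ 4\im a\,\im b>|w_1-\bar w_2|^2\}.$$
Let $G\cong\RR$ be the closed subgroup whose complexification acts by
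$$\zeta\cdot(a,b,w_1,w_2)=(e^{\zeta}a,\ e^{-\zeta}b,\ e^{i\zeta}w_1,\ e^{-i\zeta}w_2).$$
The intersection of $\gc\cdot T^N$ with the diagonally embedded plane $\{a=b=i\}$ is
$$X_0=\{w\in\CC^2;\ |e^{-t}w_1-e^t\bar w_2|<2\cos t\text{ for some }t\in\RR\}.$$
This domain is star-shaped and stable under $w\mapsto(\lambda w_1,\lambda^{-1}w_2)$ for $|\lambda|=1$. Taking $t\in2\pi\ZZ$ one sees that it contains the open set $\{|w_1w_2|<e^{-2\pi}\}$, which is stable for all $\lambda\in\CC^*$. If $X_0$ were Stein, it would be $\CC^*$-stable by Lemma \ref{propagation}. But $(1,1)\in X_0$, whereas $(e^\pi,e^{-\pi})\notin X_0$, because $\cos t>0$ implies $|\sinh(t-\pi)|>1$. Hence $\gc\cdot T^N$ is not a domain of holomorphy for any $N$, although $(T^N)^*$ is Stein by Theorem \ref{B}.
\end{exam}

\end{document}
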